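# Sheaves on profinite sets need not be hypersheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ∞-topos of sheaves on profinite sets of weight less than $\kappa$ is not hypercomplete, for every uncountable $\kappa$. This includes light profinite sets and answers a question recorded by Aoki. In particular, there is a sheaf on profinite sets that vanishes on every extremally disconnected set but not on the Cantor set. We also show that the pro-étale, fpqc, v- and arc-∞-topoi over any nonzero ring are not hypercomplete.

## 1. Introduction

Let $\mathrm{PFin}_\kappa$ be the site of profinite sets of weight $<\kappa$, with finite jointly surjective families as coverings. The objects of $\mathrm{PFin}_{\aleph_1}$ are called *light*. A *sheaf*, with values in anima or in a derived ∞-category $D(R)$, is a presheaf satisfying Čech descent.

The $\kappa$-condensed anima of Clausen and Scholze, like the pyknotic spaces of Barwick and Haine, are defined as *hypersheaves* [CS, BH]. It has been unknown whether this is a real restriction. Aoki writes that "the fundamental question of whether $\mathrm{Shv}(\mathrm{PFin}_\kappa)$ is hypercomplete is open for any $\kappa>\aleph_0$" [Ao, §3.3]. We settle every case, in ZFC.

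**Theorem A.** *Let $\kappa$ be an uncountable cardinal and $R$ a nonzero ring. There is a $D(R)$-valued sheaf on $\mathrm{PFin}_\kappa$ whose homology sheaves all vanish, but whose value on the Cantor set has nonzero $H_0$. In particular, $\mathrm{Shv}(\mathrm{PFin}_\kappa)$ is not hypercomplete.*

Thus Čech descent and hyperdescent differ already for light profinite sets with rational coefficients.

**Corollary B.**

1. *For every nonzero ring $R$, there is a $D(R)$-valued sheaf on all profinite sets that vanishes on every extremally disconnected profinite set, but not on the Cantor set.*
2. *For uncountable $\kappa$, the ∞-topos of $\kappa$-condensed anima is not $n$-localic for any $n\geq1$.*

The method also applies to the large topologies of algebraic geometry. For a commutative ring $A$ and a profinite set $S$, let $S_A$ be the spectrum of the ring of locally constant functions $S\to A$.

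**Theorem C.** *Let $A$ be a nonzero commutative ring. Let $\mathcal C$ be an essentially small full subcategory of affine $A$-schemes that is closed under fibre products and contains $S_A$ for every light $S$. Equip $\mathcal C$ with a pretopology such that*

- *every covering is finite and jointly surjective;*
- *$S'_A\to S_A$ is a covering for every surjection $S'\to S$ of light profinite sets.*

*Then $\mathrm{Shv}(\mathcal C)$ is not hypercomplete. More precisely, for every nonzero ring $R$, there is a nonzero $D(R)$-valued sheaf on $\mathcal C$ whose homology sheaves all vanish.*

For example, take $A$-algebras with fewer than $\kappa$ generators, where $\kappa$ is uncountable, with the fpqc, v- or arc-topology (see [BM]). Restricting to ind-étale algebras gives the affine pro-étale site of [BS].

### Previous results

Non-hypercomplete ∞-topoi are known from an example of Dugger, Hollander and Isaksen [DHI, Example A.10], from the Hilbert cube [HTT, §6.5.4], and from profinite groups and étale sites [CM]. These examples do not give Theorem A. For instance, the ∞-connective sheaves on the Hilbert cube become trivial on a profinite cover.

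Mondal and Reinecke [MR], extending [BS], proved that the *hypercompletion* of the ∞-topos of a replete topos is Postnikov complete. They also showed by an example that repleteness, or even local weak contractibility, does not formally imply hypercompleteness. Barwick and Haine [BH, §2.2] pass to hypersheaves in order to compare profinite sets with extremally disconnected sets. Corollary B(1) shows that this is necessary.

Aoki [Ao] and Zelich [Ze] constructed faithfully flat ring maps that are not descendable. Aoki deduced that linear presentable categories fail Čech descent on $\mathrm{PFin}_{\aleph_{\omega+1}}$, and noted that they satisfy hyperdescent on $\mathrm{PFin}_{\aleph_\omega}$. That example therefore does not separate the two notions. I know of no earlier counterexample on profinite sets, or on the four algebro-geometric sites named above.

### Method

Suppose a cycle on $X$ becomes a boundary on a cover $Y\to X$. The two pullbacks of a bounding chain differ by a cycle on $Y\times_XY$, and we can repeat the process there. If the original cycle dies under sheafification, this process can be made to stop after finitely many steps (§2).

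We construct a cycle for which it never stops. It is defined on a class of auxiliary *test spaces*. For every cover $Y\to Z$ of a test space, we find a new test space mapping to $Y\times_ZY$. On this space, an operator of degree $-1$ turns the new cycle back into the original one (§§3–5). We transfer the construction to the Cantor set in §6 and to schemes in §7.

Lowering degree by taking a difference is in the spirit of the induction in [Ao, §2.2]. Encoding an object by the first place where two binary functions differ is familiar from the Erdős–Hajnal stepping-up lemma.

Throughout, $R$ is a fixed nonzero ring, $R[S]$ is the free module on a set $S$, and complexes are indexed homologically.

## 2. Čech depth

A *site* will be a category with fibre products and a pretopology whose coverings are finite. Let $K$ be a complex of presheaves of $R$-modules on a site $\mathcal C$.

**Definition 2.1.** A cycle $\xi\in K_k(X)$ has *depth $\le0$* if it is a boundary in $K(X)$. It has *depth $\le n+1$* if there are a covering $(Y_i\to X)$ and elements $h_i\in K_{k+1}(Y_i)$ with $dh_i=\xi|_{Y_i}$, such that all the cycles
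$$\mathrm{pr}_1^*h_i-\mathrm{pr}_2^*h_j\in K_{k+1}(Y_i\times_XY_j)$$
have depth $\le n$.

The following properties are immediate by induction on $n$.

- Depth $\le n$ implies depth $\le n+1$. Changing the sign of a cycle, or adding a boundary, does not change its depth.
- Pullback does not increase depth. Hence the covering in the definition can be replaced by any refinement.
- A natural linear map of any degree that commutes or anticommutes with $d$ does not increase depth.
- The depth of a cycle on $X$ depends only on the restriction of $K$ to $\mathcal C_{/X}$.
- If $u:\mathcal C\to\mathcal C'$ preserves fibre products and coverings, then a chain map $K\to K'\circ u$ does not increase depth, where the depth of the image is computed in $\mathcal C'$.

Now suppose that $\mathcal C$ is essentially small. We use the standard description of sheafification $K\to K^\sharp$ in
$$\mathrm{Fun}(\mathcal C^{\mathrm{op}},D(R))\simeq D(\mathrm{PSh}(\mathcal C;R)).$$
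Sheaves are the objects right orthogonal to all shifts of the presheaves
$$R[\mathrm{Hom}(-,X)]/R[J],\qquad J\text{ a covering sieve of }X. \tag{2.1}$$
Consequently, the fibre of $K\to K^\sharp$ lies in the localizing subcategory generated by the presheaves (2.1).

**Proposition 2.2.** *If the class of a cycle $\xi\in K_k(X)$ vanishes in $H_k(K^\sharp(X))$, then $\xi$ has finite depth.*

*Proof.* Let $\mathcal N$ be the class of complexes in which every cycle, on every object, has finite depth. It contains the objectwise acyclic complexes and is closed under shifts. It also contains (2.1): every section of that presheaf vanishes on a covering, so we may take $h_i=0$.

We show that $\mathcal N$ is closed under extensions. Let $0\to N'\to N\to N''\to0$ be objectwise exact, with $N',N''\in\mathcal N$. Let $\eta$ be a cycle of $N$. We induct on the depth $n$ of its image $\eta''$ in $N''$.

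If $n=0$, then $\eta$ differs by a boundary from a cycle of $N'$, so it has finite depth. If $n>0$, choose $(Y_i,h_i'')$ witnessing the depth of $\eta''$, and lift $h_i''$ to $h_i$ in $N(Y_i)$. Each $\eta|_{Y_i}-dh_i$ is a cycle of $N'$, hence locally a boundary in $N'$. After refining the covering and correcting the $h_i$ by elements of $N'$, we have $dh_i=\eta|_{Y_i}$. The differences $\mathrm{pr}_1^*h_i-\mathrm{pr}_2^*h_j$ have images of depth $\le n-1$, so they have finite depth by induction. There are finitely many of them, so $\eta$ has finite depth.

It follows that $\mathcal N$ is closed under cones and finite direct sums. It is closed under all direct sums, since a cycle lies in a finite subsum.

Next let $N\to N''$ be a surjective quasi-isomorphism. If $N''\in\mathcal N$, then $N\in\mathcal N$ by closure under extensions. The converse holds because cycles lift to cycles. Any two quasi-isomorphic complexes are connected by a zigzag of surjective quasi-isomorphisms, using mapping path complexes. So $\mathcal N$ is invariant under quasi-isomorphism.

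Thus $\mathcal N$ contains the localizing subcategory generated by (2.1). Represent the map from the fibre of $K\to K^\sharp$ to $K$ by a chain map $N\to K$. Then $N\in\mathcal N$, and up to a boundary $\xi$ is the image of a cycle of $N$. ∎

**Corollary 2.3.** *Suppose that every cycle of $K$ is locally a boundary, and that some cycle in $K_0(X)$ has infinite depth. Then $K^\sharp$ has vanishing homology sheaves, $H_0(K^\sharp(X))\neq0$, and $\mathrm{Shv}(\mathcal C)$ is not hypercomplete.*

*Proof.* Sheafification preserves homology sheaves, which gives the first assertion. The second is Proposition 2.2. The underlying sheaf of anima $\Omega^\infty K^\sharp$ is a group object with trivial homotopy sheaves, so it is ∞-connective. It is not final, because its value on $X$ is not connected. ∎

## 3. A combinatorial construction

### 3.1. Balls

Let $\mathbb L$ be the set of nonempty finite sequences of natural numbers. Write $wn$ for the sequence $w$ followed by the number $n$. Give $\mathbb L$ the Kleene–Brouwer linear order: $s<t$ if $s$ properly extends $t$, or if there is a position where both are defined and differ, and $s$ has the smaller entry at the first such position.

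For $w\in\mathbb L\cup\{\varnothing\}$, let $I_w\subseteq\mathbb L$ be the set of proper extensions of $w$. For $w\in\mathbb L$, the set $I_w\cup\{w\}$ is convex and has greatest element $w$.

Let $\Lambda$ be the countable set of finitely supported functions $\mathbb L\to\{0,1\}$. A *ball of level $r\in\mathbb L$* is a set of the form
$$\{z\in\Lambda: z(s)=z_0(s)\text{ for all }s<r\},\qquad z_0\in\Lambda.$$
A ball $B$ determines its level $\ell(B)$, which is the least position where its members do not all agree. Two balls that meet are nested. We will repeatedly use the following fact.

> **(3.1)** If $\ell(B)\le s<r$ and $\varepsilon\in\{0,1\}$, then $B$ contains a ball of level $r$ whose members all take the value $\varepsilon$ at $s$.

Since $\mathbb L$ has no greatest element, every ball contains two disjoint balls.

Let $P$ be the countable set of balls. Put $\tau(\varnothing)=\Lambda$. Recursively choose balls $\tau(w)$, for $w\in\mathbb L$, so that:

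> **(3.2)** For every $w\in\mathbb L\cup\{\varnothing\}$, the sequence $\tau(w0),\tau(w1),\dots$ lists the balls contained in $\tau(w)$, each infinitely often.

Choose $\theta(w)\in\tau(w)$ for each $w\in\mathbb L$. Define a binary operation on $\Lambda$ by $z*z=z$ and
$$z*z'=\theta\bigl(\min\{s:z(s)\neq z'(s)\}\bigr)\qquad(z\ne z').$$
The minimum exists because $z$ and $z'$ have finite support.

**Lemma 3.1.** *Let $w\in\mathbb L$, and let $B$ be a ball with $\ell(B)\in I_w$. If $z,z'\in B$ and $z(w)\neq z'(w)$, then $z*z'\in\tau(w)$.*

*Proof.* The first position $s$ where $z$ and $z'$ differ satisfies $\ell(B)\le s\le w$. Hence $s\in I_w\cup\{w\}$, and $\theta(s)\in\tau(s)\subseteq\tau(w)$. ∎

### 3.2. Compactifications of $\Lambda^k$

A *term* is a function $\Lambda^k\to\Lambda$ built from projections and constants using $*$. A *term map* $\Lambda^k\to\Lambda^m$ is a tuple of terms.

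For $k\geq0$, let $\mathfrak B_k$ be the Boolean algebra of subsets of $\Lambda^k$ generated by the preimages, under terms, of the balls and of the sets $\{z:z(s)=1\}$ for $s\in\mathbb L$. It is countable. Its Stone space $S_k$ is therefore a light profinite set, and there is a map $\Lambda^k\to S_k$ with dense image. In model-theoretic language, $S_k$ is a space of quantifier-free types. The space $S_0$ is a point.

Write $[G]\subseteq S_k$ for the clopen set associated with $G\in\mathfrak B_k$. The image of $G$ is dense in $[G]$.

Every term map extends uniquely to a continuous map $S_k\to S_m$, compatibly with composition. In particular, we obtain:

- the $k$ coordinate maps $S_k\to S_1$;
- face maps $d_i:S_k\to S_{k-1}$ for $1\le i\le k$, which omit the $i$th coordinate;
- for $z\in\Lambda$, cone maps $c_z:S_k\to S_{k+1}$, which insert $z$ as the first coordinate.

The face maps satisfy the usual identities, and
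$$d_1c_z=\mathrm{id},\qquad d_{i+1}c_z=c_zd_i. \tag{3.3}$$
A point of $S_k$ lies in $[B^k]$ exactly when all its coordinates lie in $[B]$. Evaluation at $w\in\mathbb L$ extends to a continuous function $\beta_w:S_1\to\{0,1\}$.

Let $C$ be the complex with $C_k=R[S_k]$ for $k\geq0$, zero in negative degrees, and $d=\sum_i(-1)^{i-1}d_i$. Thus $C_0=R$, and $d\sigma=1$ for $\sigma\in S_1$. For a ball $B$, let $C(B)\subseteq C$ be the subcomplex spanned in degree $k$ by $[B^k]$.

### 3.3. An operator of degree $-1$

**Lemma 3.2.** *There are finite sets $\mathcal T_k$ of continuous maps $S_k\to S_{k-1}$, for $k\geq 1$, and for each $w\in\mathbb L$ a linear map $D_w:C\to C$ of degree $-1$, such that:*

1. *$dD_w=-D_wd$;*
2. *$D_w\sigma=\beta_w(\sigma)\in R$ for $\sigma\in S_1$;*
3. *for $\sigma\in S_k$, the support of $D_w\sigma$ is contained in $\{t(\sigma):t\in\mathcal T_k\}$;*
4. *$D_w(C(B))\subseteq C(\tau(w))$ whenever $\ell(B)\in I_w$.*

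It is important that $\mathcal T_k$ does not depend on $w$.

*Proof.* We use acyclic models. For a set $G$, the complex $\mathbb Z[G^\bullet]$, with $\mathbb Z[G^j]$ in degree $j\geq0$ and the alternating face differential, is acyclic if $G\neq\emptyset$.

For $\varepsilon\in\{0,1\}^k$, put
$$G_\varepsilon=\{(i,j):\varepsilon_i=1,\ \varepsilon_j=0\}.$$
Omitting the $i$th entry of $\varepsilon$ gives a sequence $d_i\varepsilon$ and an inclusion $\iota_i:G_{d_i\varepsilon}\to G_\varepsilon$. We construct $\gamma_\varepsilon\in\mathbb Z[G_\varepsilon^{k-1}]$ with $\gamma_\varepsilon=\varepsilon_1\in\mathbb Z$ for $k=1$, and
$$d\gamma_\varepsilon=-\sum_{i=1}^k(-1)^{i-1}\iota_i\gamma_{d_i\varepsilon}\qquad(k\geq2). \tag{3.4}$$

The right side of (3.4) is a cycle. For $k=2$ this holds because it has degree zero, and for $k>2$ it follows from the induction hypothesis and the face identities. So $\gamma_\varepsilon$ exists if $G_\varepsilon\neq\emptyset$. If $G_\varepsilon=\emptyset$, then $\varepsilon$ is constant. The right side is then $\varepsilon_1-\varepsilon_2=0$ for $k=2$, and lies in the zero group for $k>2$. In this case take $\gamma_\varepsilon=0$.

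Given $\sigma\in S_k$, let $\varepsilon_i$ be the value of $\beta_w$ on its $i$th coordinate. Define a chain map $\mathbb Z[G_\varepsilon^\bullet]\to C$ by sending $((i_1,j_1),\dots,(i_m,j_m))$ to the image of $\sigma$ under the term map
$$(z_1,\dots,z_k)\longmapsto(z_{i_1}*z_{j_1},\dots,z_{i_m}*z_{j_m}). \tag{3.5}$$
Let $D_w\sigma$ be the image of $\gamma_\varepsilon$.

The chain map for $\sigma$, composed with $\iota_i$, is the chain map for $d_i\sigma$. Hence (3.4) gives (1). Property (2) holds by definition. For (3), let $\mathcal T_k$ consist of all maps (3.5) with $m=k-1$ and arbitrary indices in $\{1,\dots,k\}$.

For (4), let $\sigma\in[B^k]$. Then $\sigma$ lies in the closure of the set of tuples in $B^k$ with $z_i(w)=\varepsilon_i$ for all $i$. By Lemma 3.1, every map (3.5) with index pairs in $G_\varepsilon$ sends these tuples into $\tau(w)^m$. By continuity it sends $\sigma$ into $[\tau(w)^m]$. ∎

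## 4. Test spaces

Topological spaces in this section and the next need not be Hausdorff.

Call a map $Y\to T$ *profinite* if $Y$ is isomorphic over $T$ to a closed subspace of $T\times Q$, for some profinite set $Q$. Such a map is closed and has compact fibres. Profinite maps are stable under composition, base change and finite disjoint unions of sources. Every continuous map between profinite sets is profinite.

Topologize $P$ by declaring a set of balls open if it is closed under passage to smaller balls. Consider the site $\mathrm{Top}_{/P}$ of spaces $T$ with a continuous map $\rho:T\to P$. Its coverings are the finite jointly surjective families of profinite maps.

For every such $(T,\rho)$,
$$\{(t,\sigma):\sigma\in[\rho(t)]\}\ \text{ is closed in }T\times S_1. \tag{4.1}$$
Indeed, $[\rho(t)]$ is closed, and $\rho(t')\subseteq\rho(t)$ for all $t'$ in a neighbourhood of $t$.

Define $M_k(T)=M_k(T,\rho)$ to be the module of all functions $c:T\to C_k$ satisfying the following two conditions.

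- For every $t\in T$, we have $c(t)\in C_k(\rho(t))$.
- There are finitely many continuous maps $\sigma_1,\dots,\sigma_m:T\to S_k$ such that, for every $t$, the support of $c(t)$ is contained in $\{\sigma_1(t),\dots,\sigma_m(t)\}$.

We say that the $\sigma_i$ *carry* $c$. No continuity is required of the coefficients of $c$.

With the pointwise differential, $M$ is a complex of presheaves on $\mathrm{Top}_{/P}$. It takes finite disjoint unions to products. The constant function $1\in M_0(T)$ is a cycle.

A *vertex* on $T$ is a continuous map $v:T\to S_1$ with $v(t)\in[\rho(t)]$ for all $t$. It defines an element of $M_1(T)$ with $dv=1$.

A *test space* is a nonempty object $(Z,\rho)$ of $\mathrm{Top}_{/P}$ for which $\rho$ is open. Openness means:

> **(4.2)** If $\zeta\in Z$ and $B\subseteq\rho(\zeta)$ is a ball, then $\zeta$ lies in the closure of the fibre $\rho^{-1}(B)=\{\zeta':\rho(\zeta')=B\}$.

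**Theorem 4.1.** *For every test space $Z$, the cycle $1\in M_0(Z)$ has infinite depth.*

We prove this in §5, after two lemmas.

**Lemma 4.2.** *On a test space, $1$ is not a boundary.*

*Proof.* Suppose $dh=1$, with $h$ carried by $\sigma_1,\dots,\sigma_m$. Since $R\neq0$, each $h(\zeta)$ is nonzero. So the sets $\{\zeta:\sigma_i(\zeta)\in[\rho(\zeta)]\}$ cover $Z$. They are closed by (4.1), so one of them, say the $i$th, has nonempty interior $U$.

Choose $\zeta\in U$. Since $\rho(\zeta)$ contains two disjoint balls, it contains a ball $B$ with $\sigma_i(\zeta)\notin[B]$. By (4.2), the open neighbourhood $U\setminus\sigma_i^{-1}([B])$ of $\zeta$ contains a point $\zeta'$ with $\rho(\zeta')=B$. Then $\sigma_i(\zeta')\notin[\rho(\zeta')]$, contradicting $\zeta'\in U$. ∎

**Lemma 4.3.** *Suppose that $1\in M_0(Z)$ has depth $\le n$, where $n\geq1$. Then there are a surjective profinite map $Y\to Z$ and a vertex $v$ on $Y$ such that*
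$$\mathrm{pr}_1^*v-\mathrm{pr}_2^*v\in M_1(Y\times_ZY)$$
*has depth $\le n-1$.*

*Proof.* A cycle of $M$ on a finite disjoint union has depth $\le m$ if its restrictions to the summands do. We may therefore replace a covering family by its disjoint union. This gives a surjective profinite map $Y\to Z$ and $h\in M_1(Y)$ such that $dh=1$ and $\mathrm{pr}_1^*h-\mathrm{pr}_2^*h$ has depth $\le n-1$. It suffices to show that, after refining $Y$, the chain $h$ differs from a vertex by a boundary.

Write $h(y)=\sum_{i=1}^m\lambda_i(y)\sigma_i(y)$, where the $\sigma_i$ are continuous and $\lambda_i(y)=0$ unless $\sigma_i(y)\in[\rho(y)]$. Then $\sum_i\lambda_i(y)=1$. Put
$$Y'=\{(y,v,e_1,\dots,e_m)\in Y\times S_1\times S_2^m:\ v\in[\rho(y)],\ d_1e_i=\sigma_i(y),\ d_2e_i=v\}.$$
This is a closed subspace by (4.1). It surjects onto $Y$: given $y$, choose $z\in\rho(y)$, let $v$ be its image in $S_1$, and take $e_i=c_z\sigma_i(y)$.

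On $Y'$ the coordinate $v$ is a vertex. The function $\sum_i\lambda_ie_i$ belongs to $M_2(Y')$, and its boundary is $\sum_i\lambda_i(\sigma_i-v)=h-v$. ∎

## 5. Finding a test space over a fibre product

Fix a test space $(Z,\rho)$, a surjective profinite map $q:Y\to Z$, and a vertex $v$ on $Y$. For $w\in\mathbb L\cup\{\varnothing\}$, consider the subspace
$$Z_w=\{\zeta\in Z:\ell(\rho(\zeta))\in I_w\}.$$
Thus $Z_\varnothing=Z$ and $Z_{wn}\subseteq Z_w$.

A *$w$-box* is a triple $(U,Y_1,Y_0)$, where $U$ is a nonempty relatively open subset of $Z_w$, and $Y_1,Y_0$ are relatively closed subsets of $q^{-1}(U)$ with
$$q(Y_1)=q(Y_0)=U.$$
Its *underlying set* is the nonempty subset $Y_1\times_UY_0$ of $Y\times_ZY$. A *sub-box* is a $w$-box obtained by shrinking the three sets. For example, a box can be restricted to any nonempty open subset of $U$.

For $w\in\mathbb L$, a $w$-box is *split* if $\beta_w\circ v$ equals $1$ on $Y_1$ and $0$ on $Y_0$. Sub-boxes of split boxes are split.

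**Lemma 5.1.** *Let $w\in\mathbb L\cup\{\varnothing\}$, let $(U,Y_1,Y_0)$ be a $w$-box, and let $B\subseteq\tau(w)$ be a ball. Then there are $n$ with $\tau(wn)=B$ and a split $wn$-box $(U',Y_1',Y_0')$ with $U'\subseteq U$ and $Y'_\varepsilon\subseteq Y_\varepsilon$ for $\varepsilon=0,1$.*

*Proof.* Write $U=O\cap Z_w$ with $O$ open in $Z$, and choose $\zeta\in U$. The sequence $\ell(\rho(\zeta))$ begins with $wm$ for some $m$. By (3.2), choose $n>m$ with $\tau(wn)=B$.

We have $\ell(\rho(\zeta))<wn0$, so $\rho(\zeta)$ contains a ball of level $wn0\in I_{wn}$. By (4.2), the set $U'=O\cap Z_{wn}$ is nonempty.

For $\varepsilon\in\{0,1\}$, put
$$Y_\varepsilon''=\{y\in Y_\varepsilon:\beta_{wn}(v(y))=\varepsilon\}.$$
The image $q(Y''_\varepsilon)$ is closed in $U$. We claim that it contains $U'$.

Let $\zeta'\in U'$. Then $\ell(\rho(\zeta'))<wn<w(n+1)$. By (3.1), there is a ball $B'\subseteq\rho(\zeta')$ of level $w(n+1)$ whose members take the value $\varepsilon$ at $wn$. Since $w(n+1)\in I_w$, the set $O\cap\rho^{-1}(B')$ is contained in $U$. Every point of this set therefore lifts to some $y\in Y_\varepsilon$. Such a lift has $v(y)\in[B']$, so it belongs to $Y''_\varepsilon$. Thus
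$$O\cap\rho^{-1}(B')\subseteq q(Y''_\varepsilon).$$
By (4.2), $\zeta'$ lies in the closure of the left side. This proves the claim.

Now take $Y'_\varepsilon=Y''_\varepsilon\cap q^{-1}(U')$. ∎

Call a subset $G\subseteq Y\times_ZY$ *tame* if, for every $w\in\mathbb L$, every $w$-box has a sub-box whose underlying set is contained in $G$ or disjoint from $G$. Tame sets form a Boolean algebra.

The preimage of a clopen set $N\subseteq Y$ under either projection is tame. Indeed, $U$ is the union of the two closed sets $q(Y_\varepsilon\cap N)$ and $q(Y_\varepsilon\setminus N)$, so one of them has nonempty interior in $U$.

A function from $Y\times_ZY$ to a profinite set is *tame* if the preimages of clopen sets are tame. It need not be continuous. For Theorem A, the next proposition is needed only when $H$ is a point. The general case is used in §7.

**Proposition 5.2.** *Let $g:Y\times_ZY\to H$ be a tame function to a profinite set, and let $E\subseteq(Y\times_ZY)\times H$ be the closure of its graph. There are a test space $(Z',\rho')$, a continuous map $e:Z'\to E$, and a function $\omega:Z'\to\mathbb L$ with the following property. If $e(\zeta')=(a,b,h)$ and $\omega(\zeta')=w$, then*
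$$\rho'(\zeta')=\tau(w),\qquad q(a)\in Z_w,\qquad \beta_w(v(a))=1,\qquad\beta_w(v(b))=0. \tag{5.1}$$

The map $e$ is not required to commute with the maps to $P$.

*Proof.* Embed $Y$ as a closed subspace of $Z\times Q$, with $Q$ profinite, and put $H'=Q\times Q\times H$. The two $Q$-coordinates and $g$ define a function $g':Y\times_ZY\to H'$. It is tame, since every clopen subset of $H'$ is a finite union of products of clopen sets. We regard $E$ as a closed subspace of $Z\times H'$.

Let $O\subseteq Z$ be open and $N\subseteq H'$ clopen. Say that a box $(U,Y_1,Y_0)$ *lies in* $O\times N$ if $U\subseteq O$ and $g'(Y_1\times_UY_0)\subseteq N$.

For $w\in\mathbb L$, let $E_w$ be the set of points $p\in Z_w\times H'$ such that some split $w$-box lies in each such neighbourhood $O\times N$ of $p$. Underlying sets of boxes are nonempty, so $E_w\subseteq E$. By continuity of $\beta_w\circ v$, every point $(a,b,h)$ of $E_w$ satisfies the last three conditions in (5.1).

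*Claim. If a split $w$-box lies in $O\times N$, then $E_w$ meets $O\times N$.*

Let the box be $(U,Y_1,Y_0)$, and fix $\zeta\in U$. Suppose that $E_w$ is disjoint from $\{\zeta\}\times N$. By compactness, there are finitely many open sets $O_i\ni\zeta$ and clopen sets $N_i$ covering $N$ such that no split $w$-box lies in any $O_i\times N_i$.

Restrict the given box to $U\cap\bigcap_iO_i$. By tameness, pass to a sub-box whose underlying set is contained in or disjoint from each $g'^{-1}(N_i)$. This set is nonempty and maps into $N$, so it maps into some $N_i$. We have found a split $w$-box lying in $O_i\times N_i$, a contradiction. This proves the claim.

Topologize $\mathbb L$ by declaring a set open if it is closed under extension of sequences. Then $\tau:\mathbb L\to P$ is continuous. Define
$$Z'=\{(p,w)\in E\times\mathbb L:p\in E_w\},$$
with the subspace topology. Put $e(p,w)=p$, $\omega(p,w)=w$ and $\rho'(p,w)=\tau(w)$. The maps $e$ and $\rho'$ are continuous, and (5.1) holds.

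Lemma 5.1, applied to the $\varnothing$-box $(Z,Y,Y)$, produces a split box. By the claim, $Z'$ is nonempty.

It remains to check (4.2). Let $(p,w)\in Z'$, let $B\subseteq\tau(w)$ be a ball, and let $O\times N$ be a neighbourhood of $p$ as above. Some $w$-box lies in $O\times N$. By Lemma 5.1, so does a split $wn$-box with $\tau(wn)=B$. The claim gives a point $p'\in E_{wn}\cap(O\times N)$. Then $(p',wn)\in Z'$ and $\rho'(p',wn)=B$. Since $wn$ belongs to every neighbourhood of $w$, this proves (4.2). ∎

*Proof of Theorem 4.1.* Suppose that the theorem fails. Let $n$ be the least integer such that $1$ has depth $\le n$ on some test space $Z$. By Lemma 4.2, $n\geq1$.

Choose $Y$ and $v$ as in Lemma 4.3. Apply Proposition 5.2 with $H$ a point, obtaining $e:Z'\to Y\times_ZY$. The space $Z'$ now has two continuous maps to $P$: the map $\rho'$, and the composite
$$\rho'':Z'\xrightarrow{\ e\ }Y\times_ZY\longrightarrow Z\xrightarrow{\ \rho\ }P.$$
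The cycle
$$\eta=e^*(\mathrm{pr}_1^*v-\mathrm{pr}_2^*v)\in M_1(Z',\rho'')$$
has depth $\le n-1$.

The slices of $\mathrm{Top}_{/P}$ over $(Z',\rho'')$ and over $(Z',\rho')$ are the same site, namely $\mathrm{Top}_{/Z'}$. For an object $f:T\to Z'$ of this site, define
$$D:M_k(T,\rho''f)\longrightarrow M_{k-1}(T,\rho'f),\qquad (Dc)(t)=D_{\omega(f(t))}\bigl(c(t)\bigr). \tag{5.2}$$
This is well defined. By (5.1) and Lemma 3.2(4), $(Dc)(t)$ lies in $C(\rho'(f(t)))$. By Lemma 3.2(3), if $c$ is carried by $\sigma_1,\dots,\sigma_m$, then $Dc$ is carried by the finitely many composites of the $\sigma_i$ with members of $\mathcal T_k$.

The map $D$ is natural in $T$ and anticommutes with $d$, so it does not increase depth. By (5.1) and Lemma 3.2(2),
$$D\eta=1-0=1.$$
Hence $1$ has depth $\le n-1$ on the test space $(Z',\rho')$. This contradicts the choice of $n$. ∎

## 6. The sheaf on profinite sets

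Choose a list $B_0,B_1,\dots$ of all balls in which each occurs infinitely often. Define
$$X=\{x\subseteq\mathbb N: B_i\cap B_j\neq\emptyset\text{ for all }i,j\in x\}\subseteq\{0,1\}^{\mathbb N}.$$
This is a nonempty closed subspace. For $x\in X$, the balls $B_i$ with $i\in x$ form a chain.

Let $Z\subseteq X$ be the subspace of finite nonempty sets. For $x\in Z$, let $\rho(x)$ be the smallest ball in the chain. The map $\rho$ is continuous, because all $x'$ near $x$ contain $x$. If $B\subseteq\rho(x)$ is a ball, let $i$ tend to infinity through the indices with $B_i=B$. Then $x\cup\{i\}\to x$ and $\rho(x\cup\{i\})=B$. So $Z$ is a test space.

The space $X$ has no isolated points. A finite $x$ is a limit of sets $x\cup\{i\}$, and an infinite $x$ is a limit of its finite subsets. Thus $X$ is a Cantor set.

For $k\geq0$, define the light profinite set
$$F_k=\{(x,\sigma)\in X\times S_k:\sigma\in[B_i^k]\text{ for all }i\in x\}.$$
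We have $F_0=X$, and the face maps of the $S_k$ induce maps $d_i:F_k\to F_{k-1}$ over $X$. Define a complex of presheaves on $\mathrm{PFin}_\kappa$, concentrated in nonnegative degrees, by
$$K_k(T)=R[\mathrm{Cont}(T,F_k)],\qquad d=\sum_i(-1)^{i-1}d_i. \tag{6.1}$$
The sheaf in Theorem A is $K^\sharp$.

**Lemma 6.1.** *Every cycle of $K$ is locally a boundary.*

*Proof.* Let $\xi$ be a cycle on $T$. Let $\Sigma$ be a finite set of maps $f:T\to F_{|f|}$ that contains the support of $\xi$ and is closed under faces. The cycle $\xi$ is pulled back from a cycle on the image of $T$ in $\prod_{f\in\Sigma}F_{|f|}$. So we may assume that $T$ is light.

Let $T'\subseteq T\times\prod_{f\in\Sigma}F_{|f|+1}$ be the closed subspace of points $(t,(y_f))$ satisfying
$$d_1y_f=f(t),\qquad d_{i+1}y_f=y_{d_if}\quad(1\le i\le|f|). \tag{6.2}$$

We show that $T'\to T$ is surjective. For each $x\in X$, choose an ultrafilter $\mathcal U_x$ on $\Lambda$ containing all $B_i$ with $i\in x$. Given $t\in T$ and $f\in\Sigma$, write $f(t)=(x,\sigma)$ and put
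$$y_f=\Bigl(x,\ \lim_{z\to\mathcal U_x}c_z(\sigma)\Bigr).$$
This point lies in $F_{|f|+1}$, because the sets $[B_i^{|f|+1}]$ are closed. The equations (6.2) follow from (3.3) and the continuity of the face maps.

Regard each $y_f$ as a continuous map on $T'$. The assignment $f\mapsto y_f$ extends to a linear map $c:R[\Sigma]\to K(T')$ of degree $1$. By (6.2), $dc+cd$ is pullback to $T'$. Hence $\xi|_{T'}=d(c\xi)$. ∎

*Proof of Theorem A.* The functor
$$(\mathrm{PFin}_\kappa)_{/X}\longrightarrow\mathrm{Top}_{/P},\qquad T\longmapsto Z\times_XT$$
preserves fibre products and coverings. Define $K(T)\to M(Z\times_XT)$ by sending a continuous map $f=(x_f,\sigma_f):T\to F_k$ to the function
$$(\zeta,t)\longmapsto\begin{cases}\sigma_f(t)&\text{if }x_f(t)=\zeta,\\ 0&\text{otherwise.}\end{cases} \tag{6.3}$$
This function is carried by $\sigma_f$. Its value at $(\zeta,t)$ lies in $C_k(\rho(\zeta))$ by the definition of $F_k$. The construction is natural in $T$, and it commutes with $d$ because face maps do not change $x_f$.

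It sends the cycle $\mathrm{id}_X\in K_0(X)$ to $1\in M_0(Z)$. By Theorem 4.1, $\mathrm{id}_X$ has infinite depth. The theorem now follows from Lemma 6.1 and Corollary 2.3. ∎

*Proof of Corollary B.* (1) Let $\mathcal F=K^\sharp$ on light profinite sets. Extend it to all profinite sets by
$$\mathcal F(T)=\operatorname*{colim}_{T\twoheadrightarrow T_0}\mathcal F(T_0),$$
where $T_0$ runs over the light quotients of $T$. This is the left Kan extension, and it takes $\aleph_1$-cofiltered limits to colimits. It also takes finite disjoint unions to products.

By Stone duality, every surjection of profinite sets is an $\aleph_1$-cofiltered limit of surjections of light profinite sets. Totalizations commute with $\aleph_1$-filtered colimits in $D(R)$. Hence the extension is a sheaf. This is the usual argument for accessible sheaves; see [BH, §1.4].

Let $T$ be extremally disconnected, hence projective among profinite sets by Gleason's theorem. Every homology class of $\mathcal F(T)$ comes from a light quotient $T_0$. Since the homology sheaves vanish, the class dies on some light cover $T_1\to T_0$. The map $T\to T_0$ lifts to $T_1$, so the class is zero. Thus $\mathcal F(T)=0$, whereas $\mathcal F(X)\neq0$.

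(2) The site $\mathrm{PFin}_\kappa$ is an ordinary category with finite limits. So $\mathrm{Shv}(\mathrm{PFin}_\kappa)$ is $n$-localic for every $n\geq1$ [HTT, §6.4.5]. The geometric morphism from its hypercompletion is an equivalence on truncated objects. If the hypercompletion were also $n$-localic, this morphism would be an equivalence, contradicting Theorem A. ∎

## 7. Schemes

The underlying space of a fibre product of schemes need not be the fibre product of the underlying spaces. The tame function in Proposition 5.2 handles this difference.

For an affine scheme $V$, let $V^c$ be its underlying set with the constructible topology. This is a profinite set whose clopen subsets are the constructible sets. The natural map
$$(V_1\times_VV_2)^c\longrightarrow V_1^c\times_{V^c}V_2^c \tag{7.1}$$
is surjective.

Let $\mathcal D$ be the category of pairs $(T,V)$, where $T\in\mathrm{Top}_{/P}$ and $V$ is an affine scheme, equipped with a continuous map $T\to V^c$. Morphisms are compatible pairs of maps. The fibre product of $(T_1,V_1)$ and $(T_2,V_2)$ over $(T,V)$ is $(T_{12},V_1\times_VV_2)$, where $T_{12}\to T_1\times_TT_2$ is the base change of (7.1). In particular, this last map is surjective and profinite.

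Declare a finite family in $\mathcal D$ to be a covering if its family of first components is a covering in $\mathrm{Top}_{/P}$. The description of fibre products shows that this is a pretopology. Put $M(T,V)=M(T)$.

**Theorem 7.1.** *If $(Z,V)\in\mathcal D$ and $Z$ is a test space, then $1\in M_0(Z,V)$ has infinite depth in $\mathcal D$.*

We need two algebraic lemmas.

**Lemma 7.2.** *Every affine scheme $V$ receives a map from an affine scheme $\overline V$ whose residue fields are all algebraically closed, such that $\overline V^c\to V^c$ is open and surjective.*

*Proof.* For a ring $\mathcal O$, let $\mathcal O^+$ be the tensor product over $\mathcal O$ of the algebras $\mathcal O[t]/(p)$, for all nonconstant monic polynomials $p$. It is a filtered union of finite free $\mathcal O$-algebras, and it is faithfully flat over each of them and over $\mathcal O$.

A constructible subset of $\operatorname{Spec}\mathcal O^+$ is pulled back from one of these finite stages. By surjectivity onto that stage and Chevalley's theorem, its image in $\operatorname{Spec}\mathcal O$ is constructible.

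Start with $\mathcal O=\mathcal O(V)$, and let $\overline V$ be the spectrum of the colimit of $\mathcal O\to\mathcal O^+\to\mathcal O^{++}\to\cdots$. It surjects onto every stage, and every constructible subset comes from some stage. Hence $\overline V^c\to V^c$ is open and surjective. Every nonconstant monic polynomial over the colimit has a root. Rescaling the variable to clear denominators shows that every residue field is algebraically closed. ∎

Now let $(Y,V')\to(Z,V)$ be a covering in $\mathcal D$, with first component $q$. Assume that $Z$ is a test space and that $V$ has algebraically closed residue fields. Write $\mathcal O$ and $\mathcal O'$ for the rings of $V$ and $V'$. For $a\in Y$ over $\zeta\in Z$, write $\Bbbk(\zeta)\subseteq\Bbbk(a)$ for the residue fields of their images in $V$ and $V'$.

If $a,b\in Y$ lie over $\zeta$, then $\Bbbk(a)\otimes_{\Bbbk(\zeta)}\Bbbk(b)$ is a domain, since $\Bbbk(\zeta)$ is algebraically closed. We can therefore define
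$$g:Y\times_ZY\to(V'\times_VV')^c,\qquad g(a,b)=\ker\bigl(\mathcal O'\otimes_{\mathcal O}\mathcal O'\to\Bbbk(a)\otimes_{\Bbbk(\zeta)}\Bbbk(b)\bigr).$$

**Lemma 7.3.** *The function $g$ is tame.*

*Proof.* The clopen subsets of the target are Boolean combinations of zero loci of single functions. So fix $f=\sum_{i=1}^mf_i\otimes f'_i\in\mathcal O'\otimes_{\mathcal O}\mathcal O'$ and a box $(U,Y_1,Y_0)$. We must find a sub-box on which the truth of "$f\in g(a,b)$" is constant.

For $a\in Y$ over $\zeta$, let $L(a)\subseteq\Bbbk(\zeta)^m$ be the space of linear relations among $f_1(a),\dots,f_m(a)$. Define $L'(a)$ in the same way using the $f_i'$.

For a tuple $\mathbf u=(u_1,\dots,u_r)$ of vectors in $\mathcal O^m$, let $Y(\mathbf u)$ be the set of $a\in Y$ such that $u_1(q(a)),\dots,u_r(q(a))$ are linearly independent elements of $L(a)$. This is a constructible condition on $V'$, so $Y(\mathbf u)$ is clopen.

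Choose $\mathbf u$ of maximal length such that $q(Y_1\cap Y(\mathbf u))$ has nonempty interior in $U$. This is possible because the empty tuple qualifies and the length is at most $m$. Restrict the box to that interior, and replace $Y_1$ by $Y_1\cap Y(\mathbf u)$.

By maximality, for every $u\in\mathcal O^m$ the closed set $q(Y_1\cap Y(\mathbf u,u))$ is nowhere dense in $U$. If we remove finitely many of the clopen sets $Y(\mathbf u,u)$ from $Y_1$, the image of what remains is closed and dense in $U$, so it equals $U$. By compactness of the fibres of $q$, the closed set
$$Y_1\setminus\bigcup_{u\in\mathcal O^m}Y(\mathbf u,u)$$
still surjects onto $U$. Replace $Y_1$ by this set.

Every vector in $\Bbbk(\zeta)^m$ is a scalar multiple of the image of a vector in $\mathcal O^m$. Hence, for every $a\in Y_1$ over $\zeta$, the space $L(a)$ is now spanned by $u_1(\zeta),\dots,u_r(\zeta)$.

Apply the same procedure to $Y_0$. We obtain a further sub-box and vectors $u'_1,\dots,u'_s\in\mathcal O^m$ whose images span $L'(b)$ for every $b\in Y_0$.

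Let $(a,b)$ belong to the underlying set of this box, over $\zeta\in U$. Then $f\in g(a,b)$ if and only if
$$\sum_{i=1}^m\mathbf e_i\otimes\mathbf e_i\ \in\ L(a)\otimes\Bbbk(\zeta)^m+\Bbbk(\zeta)^m\otimes L'(b),$$
where the $\mathbf e_i$ are the standard basis vectors. The right side is spanned by the values at $\zeta$ of the fixed vectors $u_j\otimes\mathbf e_i$ and $\mathbf e_i\otimes u'_j$. So the condition is an equality of ranks of two fixed matrices over $\mathcal O$, evaluated at $\zeta$. It defines a clopen subset of $U$. Restrict the box to that subset or to its complement, choosing one that is nonempty. ∎

*Proof of Theorem 7.1.* Suppose that the theorem fails, and choose a counterexample $(Z,V)$ of least depth $n$. By Lemma 4.2, $n\geq1$.

By Lemma 7.2, the map $Z\times_{V^c}\overline V^c\to Z$ is open and surjective, so its source is a test space. Pullback does not increase depth. We may therefore assume that $V$ has algebraically closed residue fields.

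The proof of Lemma 4.3 applies in $\mathcal D$: take disjoint unions in both components, and keep the scheme component fixed when passing from $Y$ to $Y'$. It gives a covering $(Y,V')\to(Z,V)$ and a vertex $v$ on $Y$ such that $\mathrm{pr}_1^*v-\mathrm{pr}_2^*v$ has depth $\le n-1$ on
$$(T,V'')=(Y,V')\times_{(Z,V)}(Y,V').$$

Put $H=(V'')^c$. The space $T$ is a closed subspace of $(Y\times_ZY)\times H$ containing the graph of $g$. By Lemma 7.3 and Proposition 5.2, there are a test space $(Z',\rho')$, a continuous map $e:Z'\to T$, and a function $\omega$ satisfying (5.1). Let $\rho''$ be the composite $Z'\to T\to P$, and map $Z'$ to $H$ through $T$.

The pullback $\eta$ of $\mathrm{pr}_1^*v-\mathrm{pr}_2^*v$ to $((Z',\rho''),V'')$ has depth $\le n-1$. The slices of $\mathcal D$ over $((Z',\rho''),V'')$ and $((Z',\rho'),V'')$ are the same site. Formula (5.2) defines a natural map $D$ on this site that anticommutes with $d$, and $D\eta=1$ as before. Thus $1$ has depth $\le n-1$ on $((Z',\rho'),V'')$, contradicting the choice of $n$. ∎

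*Proof of Theorem C.* For $V\in\mathcal C$ and a light profinite set $S$, the $A$-morphisms $V\to S_A$ correspond to Zariski-continuous maps $V\to S$. Define $K$ on $\mathcal C$ by formula (6.1), using Zariski-continuous maps.

Every cycle of $K$ is locally a boundary. Indeed, $V$ is quasi-compact, so its image $S$ in a finite product of the spaces $F_k$ is a light profinite set. A cycle on $V$ therefore comes from a cycle on such an $S$. By Lemma 6.1, that cycle becomes a boundary on a light cover $S'\to S$. The original cycle then becomes a boundary on the covering $V\times_{S_A}S'_A\to V$.

Let $Z\subseteq X$ be the test space of §6. The functor
$$\mathcal C_{/X_A}\longrightarrow\mathcal D,\qquad V\longmapsto(Z\times_XV^c,\ V)$$
preserves fibre products. It preserves coverings because these are finite and jointly surjective. Formula (6.3) gives a natural chain map $K(V)\to M(Z\times_XV^c)$. It sends the cycle in $K_0(X_A)$ given by the projection $X_A\to X$ to $1$.

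Finally,
$$Z\times_X(X_A)^c=Z\times(\operatorname{Spec}A)^c$$
is a test space, since $A\neq0$. By Theorem 7.1, the projection has infinite depth. Corollary 2.3 completes the proof. ∎
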